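# A direct quantifier elimination for the real field with the rational points of an elliptic curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Günaydın and Hieronymi proved that every set definable in the real field with a predicate for the rational points of an elliptic curve is a Boolean combination of existentially definable sets. We give a short proof that takes place entirely in $\mathbb R$. We eliminate quantifiers up to an exceptional set that depends on fewer real variables, and then induct on the number of real variables. The proof also shows that $s+1$ existential formulas suffice for a subset of $\mathbb R^s$. That definable open sets are semialgebraic follows in a few lines.

## 1. Introduction

Fix $a,b\in\mathbb Q$ with $4a^3+27b^2\ne0$, and let
$$\mathcal C=\{(x,y)\in\mathbb Q^2: y^2=x^3+ax+b\}.$$
Let $(\mathbb R,\mathcal C)$ be the ordered field of real numbers with a binary predicate $P$ for $\mathcal C$.

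Fix a subfield $k\subseteq\mathbb R$. Throughout, formulas, polynomials, definable sets and semialgebraic sets may use parameters from $k$ and no others. Call a subset of $\mathbb R^s$ *special* if it is defined by a formula
$$\exists y_1\cdots\exists y_{2n}\Big[\bigwedge_{j=1}^nP(y_{2j-1},y_{2j})\wedge\phi(z,y)\Big],$$
where $n\geq 0$ and $\phi$ is a quantifier-free formula of ordered rings.

**Theorem.** *Every subset of $\mathbb R^s$ definable in $(\mathbb R,\mathcal C)$ is a Boolean combination of special sets. More precisely, it is a symmetric difference $S_0\,\triangle\cdots\triangle\,S_s$ of $s+1$ special sets.*

The first sentence is the main theorem of Günaydın and Hieronymi [8, Theorem 1.1]. Taking $k=\mathbb R$ allows all parameters. Taking $k=\mathbb Q$ and clearing denominators gives a parameter-free equivalence, which therefore holds in every model of the theory of $(\mathbb R,\mathcal C)$.

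### Previous work

The proof in [8] follows the method used by van den Dries for dense pairs [4] and by van den Dries and Günaydın for multiplicative groups [5]. Belegradek and Zilber [1] had treated subgroups of the circle. The steps in [8] are:

1. Derive a Mordell–Lang property from Faltings' theorem, treating complex multiplication separately.
2. Axiomatize a theory, and show that the group is small in every model.
3. Compare algebraic closure with pure closure in these models.
4. Build a back-and-forth system between saturated models.
5. Deduce the elimination by a further argument about types.

Block Gorman, Hieronymi and Kaplan [2] later gave a general framework for such pairs, again based on back-and-forth. Towsner [11] converts saturated embedding arguments, including one for the groups of [5], into explicit algorithms. Boxall and Hieronymi [3] gave a general criterion for an expansion to define no new open sets. I know of no earlier proof of the elliptic curve theorem that differs essentially from the original one.

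### What is new

The new contributions are the proof and, as far as I know, the bound $s+1$.

In structures of this kind, definable sets are known to be semialgebraic outside a negligible set. See [4] and the structure theory of Eleftheriou, Günaydın and Hieronymi [6], which also uses induction on a dimension. There this is deduced from the elimination theorem, which is a hypothesis in [6].

We reverse the order. The "almost everywhere" statement, made for all semialgebraic pullbacks at once, can be proved by a plain induction on formulas. The quantifier steps are the two equivalences (4) and (5) below, which are in the spirit of the classical test-point method [13]. The Theorem then follows by descent.

Thus steps 2–5 above are not needed. We use no nonstandard models, types, compactness or back-and-forth, and no cell decomposition. Step 1 becomes Lemma 1, which needs no information about endomorphisms. The deep arithmetic inputs, the theorems of Mordell and Faltings, are the same as in [8]. The only result we use from logic is Tarski's theorem.

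Sections 2–5 contain the whole proof. Section 6 gives complements. We do not reprove the axiomatization in [8].

## 2. Preliminaries

### Semialgebraic sets

By Tarski's theorem, a set definable in the ordered field $\mathbb R$ is semialgebraic, that is, defined by a quantifier-free formula. We use the following consequence.

**(S)** *Let $(T_u)$ be a semialgebraic family of subsets of $\mathbb R$. Each $T_u$ is finite or contains an interval, so "$T_u$ is infinite" is a semialgebraic condition on $u$. There are semialgebraic functions $f_1,\dots,f_r$ such that $T_u\subseteq\{f_1(u),\dots,f_r(u)\}$ whenever $T_u$ is finite.*

Indeed, a finite $T_u$ consists of roots of those defining polynomials that do not vanish identically at $u$, so its size is bounded independently of $u$. Let $f_i(u)$ be its $i$-th element, and let $f_i(u)=0$ when this is undefined.

### The group

If $\mathcal C$ is finite, the Theorem is Tarski's theorem. Assume from now on that $\mathcal C$ is infinite.

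Let $E$ be the projective elliptic curve, so that $E(\mathbb Q)=\mathcal C\cup\{O\}$. To avoid a special case at infinity, we regard $E(\mathbb R)\subseteq\mathbb P^2(\mathbb R)$ as a subset of $\mathbb R^9$, through the embedding
$$[v]\mapsto \big(v_iv_j/|v|^2\big)_{i,j}.$$
Rational points then have rational coordinates. The group law, and the inclusion of the affine curve in $E(\mathbb R)$, are semialgebraic.

Let $A$ be the identity component of $E(\mathbb R)$. It has index at most $2$ and is isomorphic to $\mathbb R/\mathbb Z$ as a topological group. It is semialgebraic, since $A=2E(\mathbb R)$. Put
$$\Gamma=A\cap E(\mathbb Q).$$
This group is infinite, hence dense in $A$. By Mordell's theorem [10, Chapter VIII] it is finitely generated. Hence $\Gamma$ is countable, and multiplication by any $N\ge1$ on $\Gamma$ has finite kernel and cokernel.

We can pass between $P$ and $\Gamma$ existentially. With $c$ ranging over representatives of $E(\mathbb Q)/\Gamma$,
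$$P(u)\iff \exists h\in\Gamma\ \Big[u\text{ lies on the affine curve and }\bigvee_c u=c+h\Big].\tag{1}$$
Conversely, $\Gamma=A\cap(\mathcal C+\mathcal C)$, because in an infinite group every element is a sum of two nonzero elements. So, by Tarski's theorem,
$$\{z:\exists g\in\Gamma^n\ \theta(z,g)\}\text{ is special whenever }\theta\text{ is semialgebraic.}\tag{2}$$

A relation or map on $\mathbb R^d\times\Gamma^n$ is called *semialgebraic* if it is the restriction of a semialgebraic one on $\mathbb R^d\times A^n$.

### The arithmetic input

We use the following case of the Mordell–Lang conjecture.

**Faltings' theorem** [7]. *If $W\subseteq E(\mathbb C)^n$ is Zariski closed, then $W\cap\Gamma^n$ is a finite union of cosets of subgroups of $\Gamma^n$.*

We also use the standard fact that a closed subgroup of $(\mathbb R/\mathbb Z)^n$ is the common kernel of the integer linear forms that vanish on it.

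**Lemma 1.** *Let $V\subseteq A^n\times A$ be the common zero set of some polynomials. There are finitely many equations*
$$mh=\ell(g)+\gamma\qquad(m\ge1,\ \ \ell\text{ an integer linear form},\ \ \gamma\in\Gamma)\tag{3}$$
*such that every $(g,h)\in V\cap\Gamma^{n+1}$ satisfies one of them or has $\{g\}\times A\subseteq V$.*

*Proof.* Clearing the denominators $|v|^2$ shows that $V$ is the intersection of $A^{n+1}$ with a Zariski closed set. So $V\cap\Gamma^{n+1}$ is a finite union of cosets $c+H$. Consider one of them.

If some integer form $mh-\ell(g)$ with $m\neq0$ vanishes on $H$, then it is constant on $c+H$. Up to sign, this gives an equation (3) valid on the whole coset.

Otherwise the closure $\overline H$ contains $\{0\}\times A$. Since $V$ is closed, for each $(g,h)\in c+H$ we have $V\supseteq(g,h)+\overline H\supseteq\{g\}\times A$. ∎

## 3. Thin sets and good relations

A *sheet* in $\mathbb R^d$ is a set of the form
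$$\{x\in\mathbb R^d:\ x_j=f(x_1,\dots,x_{j-1},w)\text{ for some }w\in\Gamma^q\},$$
where $1\le j\le d$, $q\geq 0$, and $f$ is a semialgebraic function. A *thin* set is a finite union of sheets. "For almost all $x$" means "for all $x$ outside some thin set". When $d=0$ there are no sheets, so no exceptions are allowed.

**Lemma 2.** *Let $p(x,w)$ be a polynomial. For almost all $x\in\mathbb R^d$ the following holds: whenever $w\in\Gamma^q$ and $p(x,w)=0$, the polynomial $p(\cdot,w)$ is identically zero.*

*Proof.* Suppose that $p(x,w)=0$ but $p(\cdot,w)\not\equiv0$. Substitute $x_1,x_2,\dots$ into $p(\cdot,w)$ one at a time, and let $j$ be the first step at which the polynomial becomes identically zero. Then
$$\{t\in\mathbb R:\ p(x_1,\dots,x_{j-1},t,\cdot\,,w)\equiv0\}$$
is finite and contains $x_j$. By (S), applied to these $d$ families, $x$ lies in one of finitely many sheets that depend only on $p$. ∎

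For relations $R,R'$ on $\mathbb R^d\times\Gamma^n$, write $R\approx R'$ if, for almost all $x$,
$$R(x,g)\iff R'(x,g)\quad\text{for all }g\in\Gamma^n.$$
The exceptional set involves only $x$. So $\approx$ is preserved by Boolean operations, by substitutions in the group variables, and by quantifiers over $\Gamma$.

**Definition.** A relation $R$ on $\mathbb R^d\times\Gamma^n$ is *good* if there is an integer $N\ge1$, called a *modulus*, such that for each $\delta\in\Gamma^n$ there is a semialgebraic relation $\theta_\delta$ with
$$R(x,\delta+Ng)\approx\theta_\delta(x,g).$$

Semialgebraic relations are good, and goodness is invariant under $\approx$. We need two more properties.

**(a)** *Boolean combinations of good relations are good.*

Substituting $Mg$ for $g$ shows that every positive multiple of a modulus is a modulus. So finitely many good relations have a common modulus.

**(b)** *If, for some $N\geq1$, the relation $R(x,\delta+Ng)$ is good for every $\delta\in\Gamma^n$, then $R$ is good.*

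Let $\delta$ range over representatives of the finite group $\Gamma^n/N\Gamma^n$, and let $M$ be a common modulus of the corresponding relations. The identity $(\delta+N\delta')+NMg=\delta+N(\delta'+Mg)$ shows that $NM$ is a modulus for $R$.

## 4. Eliminating quantifiers almost everywhere

We begin with a quantifier over the group. A witness either can be moved within an arc or solves one of finitely many linear equations.

**Lemma 3.** *If $R(x,g,h)$ is a good relation on $\mathbb R^d\times\Gamma^n\times\Gamma$, then $\exists h\in\Gamma\ R(x,g,h)$ is good.*

*Proof.* Let $N$ be a modulus for $R$. With $\varepsilon$ ranging over representatives of $\Gamma/N\Gamma$,
$$\exists h\in\Gamma\ R(x,\delta+Ng,h)\iff\exists h\in\Gamma\ \bigvee_\varepsilon R(x,\delta+Ng,\varepsilon+Nh).$$
So by (b) we may assume that $R$ is semialgebraic. Regard it as a relation on $\mathbb R^d\times A^{n+1}$, determined by the signs of finitely many polynomials $p_i(x,g,h)$.

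Apply Lemma 1 to each of the sets
$$V_i=\{(g,h)\in A^{n+1}:p_i(\cdot,g,h)\equiv0\},$$
and let $e_1,\dots,e_r$ be all the resulting equations. Let $I(x,g)$ be the semialgebraic condition that $R(x,g,\cdot)$ holds on a nonempty open subset of $A$. We claim that
$$\exists h\in\Gamma\ R(x,g,h)\ \approx\ I(x,g)\ \vee\ \bigvee_{j=1}^r\exists h\in\Gamma\,\big[e_j(g,h)\wedge R(x,g,h)\big].\tag{4}$$

The right side implies the left, since $\Gamma$ is dense in $A$.

Conversely, let $x$ satisfy the conclusion of Lemma 2 for every $p_i$. Suppose that $(g,h)\in\Gamma^{n+1}$ satisfies $R(x,g,h)$ and none of the $e_j$. If $p_i(x,g,h)=0$, then $(g,h)\in V_i$, so $\{g\}\times A\subseteq V_i$. Thus each $p_i(x,g,\cdot)$ is either nonzero at $h$ or zero on all of $A$. In both cases its sign is constant near $h$ in $A$. Hence $I(x,g)$ holds, which proves (4).

By (a), it remains to show that a relation
$$Q(x,g):\quad\exists h\in\Gamma\,\big[mh=\ell(g)+\gamma\ \wedge\ R(x,g,h)\big]$$
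is good. It has modulus $m$, because
$$Q(x,\delta+mg)\iff\bigvee_\eta R\big(x,\ \delta+mg,\ \ell(g)+\eta\big),$$
where $\eta$ ranges over the finitely many solutions in $\Gamma$ of $m\eta=\ell(\delta)+\gamma$. ∎

Next come quantifiers over $\mathbb R$. Here a witness either is detected by a semialgebraic condition or can be named using group variables.

**Proposition 4.** *For every formula $\varphi(z_1,\dots,z_s)$ of $(\mathbb R,\mathcal C)$ and every semialgebraic map $F:\mathbb R^d\times\Gamma^n\to\mathbb R^s$, the relation $\varphi(F(x,g))$ is good.*

*Proof.* We induct on $\varphi$, for all $d$, $n$ and $F$ at once. Atomic formulas without $P$ give semialgebraic relations. Atomic formulas with $P$ are covered by (1) and Lemma 3. Boolean connectives are covered by (a).

Let $\varphi(z)$ be $\exists t\,\psi(z,t)$. By induction, $\psi(F(x,g),t)$ is good as a relation in the real variables $(x,t)\in\mathbb R^{d+1}$ and the group variables $g$. Let $N$ be a modulus. By (b) we may replace $F(x,g)$ with $F(x,\delta+Ng)$, and so assume that
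$$\psi(F(x,g),t)\approx\theta(x,t,g)$$
with $\theta$ semialgebraic. Put $T_{x,g}=\{t:\theta(x,t,g)\}$.

Each exceptional sheet in $\mathbb R^{d+1}$ either is $Z\times\mathbb R$ for a sheet $Z\subseteq\mathbb R^d$, or is given by $t=f(x,w)$. So there are semialgebraic functions $f_1,\dots,f_r$ such that, for almost all $x$,
$$\psi(F(x,g),t)\iff t\in T_{x,g}\qquad\text{for all }g\text{ and all }t\notin D_x:=\bigcup_{i=1}^r f_i(x,\Gamma^{q_i}).$$
By (S) we can lengthen the list of functions so that, for all $g\in\Gamma^n$, we have $T_{x,g}\subseteq D_x$ whenever $T_{x,g}$ is finite. An infinite $T_{x,g}$ contains an interval, so it is not contained in the countable set $D_x$.

Hence, for almost all $x$ and all $g$, there is a witness $t$ outside $D_x$ exactly when $T_{x,g}$ is infinite. Adding the witnesses inside $D_x$, we get
$$\exists t\,\psi(F(x,g),t)\ \approx\ \big(T_{x,g}\text{ is infinite}\big)\ \vee\ \bigvee_{i=1}^r\exists w\in\Gamma^{q_i}\ \psi\big(F(x,g),f_i(x,w)\big).\tag{5}$$

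The first disjunct is semialgebraic. Each relation $\psi(F(x,g),f_i(x,w))$ is good, by the induction hypothesis for $\psi$ and the map $(x,g,w)\mapsto(F(x,g),f_i(x,w))$. By Lemma 3 and (a), the right side of (5) is good. ∎

## 5. Proof of the Theorem

Call the image of a semialgebraic map $\mathbb R^d\times\Gamma^n\to\mathbb R^s$, for any $n$, a *$d$-piece*. Since $\mathbb R^s$ is an $s$-piece, it suffices to prove the following by induction on $d$.

> A definable set $X\subseteq\mathbb R^s$ that is covered by finitely many $d$-pieces is a symmetric difference of $d+1$ special sets.

Let $X$ be covered by the images of finitely many semialgebraic maps $F_i:\mathbb R^d\times\Gamma^n\to\mathbb R^s$. Dummy variables let us use the same $n$ for all of them. By Proposition 4, the sets $F_i^{-1}(X)$ are good, say with common modulus $N$.

Replace each $F_i$ with the finitely many maps $F_i(x,\delta+Ng)$, where $\delta$ ranges over representatives of $\Gamma^n/N\Gamma^n$. The images still cover $X$. Now there are semialgebraic sets $T_i\subseteq\mathbb R^d\times\Gamma^n$ and a thin set $Z\subseteq\mathbb R^d$ such that
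$$F_i^{-1}(X)\,\triangle\,T_i\subseteq Z\times\Gamma^n\quad\text{for all }i.$$

The set $S=\bigcup_iF_i(T_i)$ is special by (2), since it is defined by
$$\exists g\in\Gamma^n\ \Big[\exists x\ \bigvee_i\big((x,g)\in T_i\wedge z=F_i(x,g)\big)\Big]$$
and the condition in brackets is semialgebraic. As $X=\bigcup_iF_i(F_i^{-1}(X))$, we have
$$X\,\triangle\,S\subseteq\bigcup_iF_i(Z\times\Gamma^n).$$

If $d=0$, then $Z$ is empty and $X=S$.

If $d>0$, then for each sheet of $Z$ we substitute its equation $x_j=f(x_1,\dots,x_{j-1},w)$ into $F_i$. This replaces the real variable $x_j$ by the group variables $w$. Thus the definable set $X\triangle S$ is covered by finitely many $(d-1)$-pieces. By induction it is a symmetric difference of $d$ special sets. Since $X=S\triangle(X\triangle S)$, the proof is complete. ∎

## 6. Complements

### Open sets

Proposition 4 also gives the second theorem of Günaydın and Hieronymi [8, Theorem 1.2]. The idea of testing an open set on generic basic neighbourhoods is in the spirit of [3].

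**Corollary 5.** *Every open set $U\subseteq\mathbb R^s$ definable in $(\mathbb R,\mathcal C)$ is semialgebraic.*

*Proof.* Let $Y$ be the definable set of pairs $(c,\rho)\in\mathbb R^s\times\mathbb R_{>0}$ such that the open ball with centre $c$ and radius $\rho$ lies in $U$. A thin set is a countable union of semialgebraic graphs, so it has measure zero. Hence, by Proposition 4 with $n=0$ and $F$ the identity, $Y$ differs from a semialgebraic set $T$ by a null set.

For $z\in\mathbb R^s$ put $O_z=\{(c,\rho):|z-c|<\rho\}$. The set $O_z\cap Y$ is empty if $z\notin U$, and has nonempty interior if $z\in U$. A semialgebraic set, with any real parameters, has positive measure exactly when it has nonempty interior. Therefore
$$z\in U\iff O_z\cap T\text{ has positive measure}\iff O_z\cap T\text{ has nonempty interior}.$$
The last condition is semialgebraic in $z$. ∎

### Subgroups of the circle

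Apart from the translations (1) and (2), the proofs use only these facts:

- $\Gamma$ is a countable dense subgroup of a semialgebraic abelian group $A$, with coordinates in $k$;
- multiplication by each $N\geq1$ on $\Gamma$ has finite kernel and cokernel;
- Lemma 1 holds.

Let $A$ be the unit circle, let $\Gamma$ be an infinite subgroup of finite rank $r$, and let $k$ contain the coordinates of its points. Then $\Gamma$ is countable and dense, and the kernels are finite. Every finitely generated subgroup of $\Gamma$ is generated by $r+1$ elements, so $|\Gamma/N\Gamma|\le N^{r+1}$.

On the circle $\bar z=z^{-1}$, so real polynomials become Laurent polynomials. Laurent [9] proved that a Zariski closed subset of $(\mathbb C^\times)^n$ meets a subgroup of finite rank in a finite union of cosets of its subgroups. With this in place of Faltings' theorem, the proof of Lemma 1 is unchanged.

So the Theorem and Corollary 5 hold with $P$ interpreted as $\Gamma$. This recovers the elimination result of [1] and also [8, Theorem 1.3].

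### Definable subsets of the group

Return to the elliptic curve. With $d=0$, Proposition 4 says that every definable subset of $\Gamma^n$ is a finite union of sets
$$\delta+N(T\cap\Gamma^n),\qquad T\text{ semialgebraic}.$$
Sets of this shape are familiar from cyclically ordered groups; see [12, Section 4].

One cannot use sets $T\cap(\delta+N\Gamma^n)$ instead, as is stated in Proposition 3.10 of the arXiv version of [8]. Suppose that $\Gamma$ has no element of order $2$. Let $J\subseteq A\cong\mathbb R/\mathbb Z$ be an open arc of length less than $1/2$, and let $X=2(J\cap\Gamma)$. For every $N\geq1$, the group $N\Gamma$ is dense in both $J$ and $J+\frac12$. Doubling shows that both $N\Gamma\cap X$ and $N\Gamma\setminus X$ are dense in $2J$. So $X$ agrees with no semialgebraic set on $N\Gamma$. This is why the definition of a good relation substitutes $\delta+Ng$ for $g$ rather than restricting $g$ to a coset.
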